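\documentclass[11pt]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Exact spin-network states for the Bianchi I and IX cosmological models from complex gauge-fixing constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The states of Quantum-Reduced Loop Gravity are annihilated by the diagonal and divergence gauge-fixing operators only at leading order in large spins. In this work, we replace this asymptotic statement with an exact one and prove its converse. We combine the diagonal constraint with either the Gauss or the divergence constraint into a complex operator of Gupta--Bleuler type. For the first combination, we find the whole kernel on an arbitrary graph, for all spins and every relative weight of the two terms. On a cubical graph and for unit weight, each combination annihilates a state if and only if it is a superposition of reduced spin networks made of closed fiducial lines of constant spin. When an excited line has at least three edges, no other weight allows the two combinations to be solved together. For the Bianchi I and IX models, the solutions are holomorphic functions of three variables, on which the holonomy--flux relations of Loop Quantum Cosmology hold without a large-spin expansion.
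\end{abstract}

\section{Introduction}
A basic problem of quantum cosmology is to recognize a quantized symmetric model inside the quantum theory that it should approximate. In Loop Quantum Gravity (LQG) \cite{Thiemann}, the problem concerns Loop Quantum Cosmology (LQC) \cite{AshtekarSingh}. The states of LQG are functions of $SU(2)$ holonomies, whereas those of the diagonal Bianchi models are functions of three commuting phases \cite{AWE,WE}.

One way to connect the two descriptions is to regard the diagonal form of the triad as a gauge condition \cite{CM,CMM} and to impose it after quantization. This is the origin of Quantum-Reduced Loop Gravity (QRLG) \cite{AC,ACR}, whose states live on cubical graphs and carry extremal magnetic numbers. The diagonal constraint has vanishing matrix elements between these states, but it annihilates them only asymptotically, for large spins. The same approximation underlies M\"akinen's derivation of the reduced operators \cite{Makinen20} and his master constraint formulation \cite{Makinen24}, which can also include the Gauss constraint. Recent studies of the one-vertex model are built on this kinematics \cite{MakinenOne,MSS}.

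In Ref.~\cite{Bruno}, it was shown that a second condition, the vanishing of the divergence of the triad, is needed to pass from homogeneous $SU(2)$ variables to the minisuperspace. Bruno, Montani and Panno \cite{BMP} quantized both conditions. They found that the QRLG states on three closed curves satisfy them in the Bianchi I and IX models, once terms subleading in the spins are discarded. For Bianchi IX, the Gauss part of the divergence operator was deferred to a construction with reduced intertwiners. These works leave two questions open: whether the reduced states solve the constraints exactly at finite spin, and whether they are the only solutions.

In the present work, we answer both questions. If the constraints are imposed one by one, both answers are negative. They become positive if the Gauss operator $\vec G$ and the diagonal operator $\vec X$ are imposed through the single equation
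\begin{equation}
 (\vec G+i\vec X)\,\Psi=0
 \label{main}
\end{equation}
at each vertex. We solve this equation, and its version $(\alpha\vec G+i\vec X)\Psi=0$ with any weight $\alpha\geq0$, on every graph and with no ansatz on the state. On a cubical graph, the solutions of Eq.~\eqref{main} are exactly the superpositions of QRLG states whose spins are conserved along the fiducial lines. The same space is obtained when the divergence constraint takes the place of the Gauss constraint, and the compatibility of the two equations on all cubical graphs forces $\alpha=1$. The Abelian structure of LQC is thereby derived from the constraints at every value of the spins.

The use of complex combinations of constraints goes back to Gupta and Bleuler \cite{GB}. It has been applied to the simplicity constraints of spin foams \cite{DL} and, by Beetle, Engle, Hogan and Mendon\c{c}a, to a different set of conditions expressing homogeneity and isotropy \cite{BEHM}. The coherent vertex states that we obtain are those of Livine and Speziale \cite{LS}, whose role in QRLG was recognized in Ref.~\cite{ACR}. One step of our derivation uses a non-unitary rotation familiar from the theory of intelligent spin states \cite{intelligent}. To our knowledge, Eq.~\eqref{main} and the classification of its solutions are new.

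The rest of the text is arranged in the following way. \hfill\break
In Secs.~\ref{sec:LQG} and \ref{sec:LQC}, we fix the notation for LQG and for the diagonal Bianchi models. \hfill\break
In Sec.~\ref{sec:operators}, we introduce the gauge-fixing operators, show what fails when they are imposed separately, and define the complex constraint. \hfill\break
In Sec.~\ref{sec:vertex}, we compute its kernel at an arbitrary vertex. \hfill\break
In Sec.~\ref{sec:cubical}, we write all its solutions on cubical graphs in closed form. \hfill\break
In Sec.~\ref{sec:divergence}, we solve the divergence constraint and determine the weight. \hfill\break
In Sec.~\ref{sec:Bianchi}, we specialize to Bianchi I and IX and compare the outcome with LQC.

\section{Loop Quantum Gravity on a graph \label{sec:LQG}}
We use the conventions of Refs.~\cite{Makinen20,BMP}, with $\hbar=1$, $\kappa=8\pi G$, Barbero--Immirzi parameter $\beta$, and $\tau_i=-i\sigma_i/2$. The Hermitian generators in the spin-$j$ representation $V_j$ are $S_i=i\tau^{(j)}_i$.

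Let $\Gamma$ be a finite oriented graph with a specified set of vertices, and let $\mathcal H_\Gamma$ be the space of square-integrable functions of its holonomies $h_e$. A \emph{half-edge} $a$ is an edge together with one of its two ends. We write $a\in v$ if that end is the vertex $v$, and $\bar a$ for the other half of the same edge. Each half-edge carries an angular momentum operator,
\begin{equation}
 J_{a,i}\,D^{(j)}(h_e)=
 \begin{cases}
 D^{(j)}(h_e)\,S_i & \text{if $a$ is the initial half of $e$},\\
 -S_i\,D^{(j)}(h_e) & \text{if $a$ is the final half of $e$},
 \end{cases}
 \label{J}
\end{equation}
with $[J_{a,i},J_{b,k}]=i\delta_{ab}\,\epsilon_{ikl}J_{a,l}$. The Peter--Weyl theorem gives
\begin{equation}
 \mathcal H_\Gamma=\bigoplus_{\mathbf j}\mathcal H_{\mathbf j},\qquad
 \mathcal H_{\mathbf j}\simeq\bigotimes_a V_{j_a},\qquad j_a=j_{\bar a},
 \label{blocks}
\end{equation}
where $\mathbf j$ assigns a spin to each edge and $\vec J_a$ acts on the factor $V_{j_a}$. All the constraints considered below are linear in the $\vec J_a$, so they preserve each finite-dimensional block $\mathcal H_{\mathbf j}$. We define them block by block, on their maximal domain. Their kernel is then the Hilbert sum of the kernels in the blocks. For a vector operator we write $\|\vec X\Psi\|^2=\sum_i\|X_i\Psi\|^2$.

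Define the rotation $O(h)$ by $D^{(j)}(h)S_kD^{(j)}(h)^{-1}=O_{ik}(h)S_i$. Its orthogonality implies $O_{ik}(h)D^{(j)}(h)S_k=S_iD^{(j)}(h)$. Hence, if $h_a$ is the holonomy along the edge of $a$ traversed from $a$ to $\bar a$, Eq.~\eqref{J} yields
\begin{equation}
 O(h_a)\,\vec J_a=-\vec J_{\bar a}.
 \label{transport}
\end{equation}

Let $\xi_I$ be a fiducial frame on the spatial manifold, with dual forms $\theta^I$. In a Bianchi model it is the left-invariant frame. If $t_a$ is the tangent vector of $a$ pointing away from its vertex, we set
\begin{equation}
 \vec\nu_a=\big(\sgn\theta^1(t_a),\,\sgn\theta^2(t_a),\,\sgn\theta^3(t_a)\big)\neq0,
\end{equation}
with $\sgn0=0$. The flux through a small surface $\mathsf S_K$, normal to $\xi_K$ at $v$, and the Gauss operator read
\begin{equation}
 \hat E_i[\mathsf S_K]=\frac{\kappa\beta}{2}F^K_{i},\qquad
 \vec F^K=\sum_{a\in v}\nu_{a,K}\,\vec J_a,\qquad
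 \vec G_v=\sum_{a\in v}\vec J_a .
 \label{flux}
\end{equation}

We call $\Gamma$ \emph{cubical} if every edge is a segment of an integral curve of some $\xi_I$, oriented along it. In this case $\vec\nu_a=-\vec\nu_{\bar a}=\pm\vec u_I$, where $\vec u_I$ is the standard basis of $\mathbb R^3$, and each of the six values occurs at most once at a vertex. A \emph{line} is a closed integral curve contained in $\Gamma$. For an edge along $\xi_I$ we define
\begin{equation}
 z_e=\tr(\Pi^+_Ih_e),\qquad \Pi_I^\pm=\tfrac12(1\pm\sigma_I),\qquad\text{so that}\qquad
 z_e^{2j}={}_I\langle j,j|D^{(j)}(h_e)|j,j\rangle_I ,
\end{equation}
where $|j,m\rangle_I$ is the eigenbasis of $S_I$. The \emph{reduced states} of QRLG are the monomials $\prod_ez_e^{2j_e}$. In terms of Eq.~\eqref{blocks}, they are the states in which every half-edge has highest weight along $\vec\nu_a$.

\section{Loop quantization of the diagonal Bianchi models \label{sec:LQC}}
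Suppose that the integral curves $\gamma_I$ of the three fields $\xi_I$ through a given point are closed. A diagonal homogeneous connection is proportional to $\tau_I$ along $\gamma_I$, and we normalize its components $c_I$ by
\begin{equation}
 h_{\gamma_I}=\exp(-c_I\tau_I)=e^{ic_I/2}\,\Pi^+_I+e^{-ic_I/2}\,\Pi^-_I\qquad\text{(no sum)}.
 \label{LQCholonomy}
\end{equation}
The conjugate momenta obey $\{c_I,p_K\}=\kappa\beta\,\delta_{IK}$. Up to constant rescalings, these are the variables of Refs.~\cite{AWE,WE}. The states of LQC are almost-periodic functions of the $c_I$, with $\hat p_I=-i\kappa\beta\,\partial/\partial c_I$. Acting on the constant function, the holonomies \eqref{LQCholonomy} generate the sector with orthonormal basis
\begin{equation}
 \phi_{k}=\exp\Big(\frac i2\sum_Ik_Ic_I\Big),\qquad
 \hat p_I\,\phi_k=\frac{\kappa\beta}{2}k_I\,\phi_k,\qquad k\in\mathbb Z^3 .
 \label{LQCbasis}
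\end{equation}
This copy of $L^2(U(1)^3)$ is the structure that we wish to recover from $\mathcal H_\Gamma$.

\section{Quantum gauge fixing operators \label{sec:operators}}
As in Refs.~\cite{Makinen24,BMP}, the constraints act at the vertices of the graph. The diagonal operator of Refs.~\cite{AC,BMP} is $\epsilon_{ilk}\hat E_l[\mathsf S_k]=\frac{\kappa\beta}{2}X_{v,i}$, where
\begin{equation}
 \vec X_v=\sum_{a\in v}\vec J_a\times\vec\nu_a .
 \label{X}
\end{equation}
The divergence operator of Ref.~\cite{BMP} is the Gauss operator plus a regulator-dependent multiple of the difference between transported and untransported fluxes. We take each flux to be transported along the edge that carries it, as in the evaluation performed there. By Eq.~\eqref{transport}, the difference for one half-edge is
\begin{equation}
 \vec N_a=\big(O(h_a)-1\big)\vec J_a=-\vec J_a-\vec J_{\bar a}.
\end{equation}
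The operator therefore belongs to the family
\begin{equation}
 \vec R^{(\lambda)}_v=\vec G_v+\sum_{a\in v}\lambda_a\vec N_a ,\qquad\lambda_a\in\mathbb R .
 \label{Rlambda}
\end{equation}
The member with all $\lambda_a=1$ adds up the outgoing fluxes at the far ends of the edges at $v$, as the divergence theorem prescribes. We denote it by
\begin{equation}
 \vec R_v=-\sum_{a\in v}\vec J_{\bar a}.
 \label{R}
\end{equation}

Three difficulties arise if these operators are imposed separately. First, consider a normalized reduced state. The terms of Eq.~\eqref{X} are uncorrelated and have zero mean, and each has mean square $j_a(j_a+1)-j_a^2$. Hence
\begin{equation}
 \|\vec X_v\Psi\|^2=\sum_{a\in v}j_a .
 \label{residual}
\end{equation}
This is the remainder, familiar from Refs.~\cite{ACR,Makinen24}, that is dropped in Ref.~\cite{BMP}. It is small compared with the squared fluxes at large spins, but it vanishes only if all the spins at $v$ do.

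Second, gauge-invariant states do worse. If $\vec G_v\Psi=0$, rotational invariance gives $\langle F^K_iF^L_k\rangle=\frac13\delta_{ik}\langle\vec F^K\cdot\vec F^L\rangle$. Since $\vec X_v^{\,2}=\sum_{i,k}(F^k_iF^k_i-F^k_iF^i_k)$, we find
\begin{equation}
 \|\vec X_v\Psi\|^2=\frac23\sum_K\|\vec F^K\Psi\|^2 .
 \label{nogo}
\end{equation}
The violation is now as large as the fluxes. At a cubical vertex, $\vec F^K=\vec J_+-\vec J_-$ involves only the half-edges along $\pm\xi_K$, and $\vec F^K\times\vec F^K=i(\vec J_++\vec J_-)$. Thus $\vec G_v\Psi=\vec X_v\Psi=0$ forces all the spins at $v$ to be zero.

Third, the large-spin criterion does not single out the reduced states. On the graph with one vertex and three loops, take $\prod_I\langle j,\vec w_I|D^{(j)}(h_I)|j,\vec w_I\rangle$, where $|j,\vec w\rangle$ has highest weight along $\vec w$ and
\begin{equation}
 \vec w_1=(\cos\vartheta,\sin\vartheta,0),\qquad \vec w_2=(\sin\vartheta,\cos\vartheta,0),\qquad \vec w_3=\vec u_3 .
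 \label{tilted}
\end{equation}
The means of $\vec G_v$ and $\vec N_a$ vanish, and so does $\langle\vec X_v\rangle=2j\sum_I\vec w_I\times\vec u_I$. The state is a product of spin coherent states, so all variances are $O(j)$. It therefore solves the constraints to the same order as a reduced state, although its off-diagonal flux $\langle\hat E_2[\mathsf S_1]\rangle=\kappa\beta j\sin\vartheta$ is of leading order.

The obstruction \eqref{nogo} reflects the fact that a gauge condition does not commute with the generator that it fixes. Indeed,
\begin{equation}
 \sum_i[G_{v,i},X_{v,i}]=2i\,T_v,\qquad T_v=\sum_{a\in v}\vec\nu_a\cdot\vec J_a=\sum_KF^K_K .
\end{equation}
We treat the pair as one treats the position and momentum of an oscillator, and impose only the combination
\begin{equation}
 \vec C^{\alpha}_v=\alpha\,\vec G_v+i\vec X_v,\qquad\alpha\geq0 .
 \label{C}
\end{equation}
A negative weight would amount to reversing the three fields $\xi_I$. The kernel of $\vec C^\alpha_v$ is also that of the non-negative master constraint
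\begin{equation}
 (\vec C^{\alpha}_v)^\dagger\cdot\vec C^{\alpha}_v=\alpha^2\,\vec G_v^{\,2}+\vec X_v^{\,2}-2\alpha\,T_v .
 \label{master}
\end{equation}
The solutions are thus the states that saturate the bound $\alpha^2\|\vec G_v\Psi\|^2+\|\vec X_v\Psi\|^2\geq2\alpha\langle\Psi|T_v|\Psi\rangle$. For a given mean trace of the flux, they violate the two real constraints as little as the commutation relations allow.

\section{Resolution of the complex constraint at a vertex \label{sec:vertex}}
In this section, we consider any finite set of half-edges, with arbitrary spins and arbitrary non-zero vectors $\vec\nu_a$, and the operator
\begin{equation}
 \vec C=\sum_a\big(\alpha\,\vec J_a+i\,\vec J_a\times\vec\nu_a\big).
 \label{Cgeneral}
\end{equation}
We collect the half-edges with the same vector $\vec\nu$ into one representation $W_\nu=\bigotimes_{\vec\nu_a=\vec\nu}V_{j_a}$, with total angular momentum $\vec J_\nu$. Adding trivial representations if necessary, we assume that $-\vec\nu$ occurs whenever $\vec\nu$ does.

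Write $\vec\nu=s\,\vec n$ with $s=|\vec\nu|$, and complete $\vec n$ to a positively oriented orthonormal basis $(\vec b_1,\vec b_2,\vec n)$. For $-\vec\nu$ we use the basis $(\vec b_1,-\vec b_2,-\vec n)$. The vectors $\vec\omega_\nu=\vec b_1-i\vec b_2$ then satisfy
\begin{equation}
 \vec\omega_{-\nu}=\vec\omega_\nu^{\,*},\qquad
 \vec n\times\vec\omega_\nu=i\,\vec\omega_\nu,\qquad
 \vec\omega_\nu\times\vec\omega^{\,*}_\nu=2i\,\vec n .
 \label{omega}
\end{equation}
The operators $H_\nu=\vec n\cdot\vec J_\nu$, $L^+_\nu=\vec\omega^{\,*}_\nu\cdot\vec J_\nu$ and $L^-_\nu=\vec\omega_\nu\cdot\vec J_\nu$ obey $[H_\nu,L^\pm_\nu]=\pm L^\pm_\nu$ and $[L^+_\nu,L^-_\nu]=2H_\nu$. Inserting $\vec J_\nu=\vec nH_\nu+\frac12(\vec\omega_\nu L^+_\nu+\vec\omega^{\,*}_\nu L^-_\nu)$ into Eq.~\eqref{Cgeneral}, we obtain
\begin{equation}
 \vec C=\sum_\nu\Big[\alpha\,\vec n\,H_\nu+\frac{\alpha+s}{2}\,\vec\omega_\nu L^+_\nu+\frac{\alpha-s}{2}\,\vec\omega^{\,*}_\nu L^-_\nu\Big]
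 =\alpha\sum_\nu\vec n\,H_\nu+\frac12\sum_\nu\vec\omega_\nu K_\nu ,
 \label{Cladder}
\end{equation}
where
\begin{equation}
 K_\nu=(\alpha+s)\,L^+_\nu+(\alpha-s)\,L^-_{-\nu}.
\end{equation}

The three equations $\vec C\psi=0$ couple all the half-edges. They can be separated by means of the commutators of the components of $\vec C$. Terms with different $\vec\nu$ in the first form of Eq.~\eqref{Cladder} commute and drop out of $\vec C\times\vec C$. The remaining ones give, by Eq.~\eqref{omega},
\begin{equation}
 \vec C\times\vec C=i\sum_\nu\Big[\alpha\,\frac{\alpha+s}{2}\,\vec\omega_\nu L^+_\nu+\alpha\,\frac{\alpha-s}{2}\,\vec\omega^{\,*}_\nu L^-_\nu+(\alpha^2-s^2)\,\vec n\,H_\nu\Big].
\end{equation}
Consequently, every solution $\psi$ is also annihilated by
\begin{equation}
 \vec B:=\alpha\,\vec C+i\,\vec C\times\vec C=\sum_\nu s^2\,\vec n\,H_\nu .
 \label{B}
\end{equation}
The components of $\vec B$ are Hermitian and commute with each other. Moreover,
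\begin{equation}
 [\vec B,H_\nu]=0,\qquad[\vec B,K_\nu]=|\vec\nu|\,\vec\nu\;K_\nu .
\end{equation}
It follows that $H_\nu\psi$ lies in the joint eigenspace of $\vec B$ with eigenvalue $0$, and $K_\nu\psi$ in the one with eigenvalue $|\vec\nu|\,\vec\nu$. The latter eigenvalues are non-zero and pairwise distinct. The terms in the second form of Eq.~\eqref{Cladder} thus send $\psi$ into mutually orthogonal subspaces, and they must vanish separately. The converse being immediate, we have
\begin{equation}
 \vec C\psi=0\quad\Longleftrightarrow\quad K_\nu\psi=0\ \text{ for all }\vec\nu,\quad\text{and}\quad\alpha\sum_\nu\vec n\,H_\nu\,\psi=0 .
 \label{split}
\end{equation}

The operators $K_{\nu}$ and $K_{-\nu}$ act only on $W_\nu\otimes W_{-\nu}$, so each pair of opposite vectors can be studied alone. Suppose first that $s\neq\alpha$, and set
\begin{equation}
 q_\nu=\frac{\alpha-s}{\alpha+s},\qquad U_\nu=q_\nu^{-H_{-\nu}},
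\end{equation}
with any choice of $\log q_\nu$. From $U_\nu L^\pm_{-\nu}U_\nu^{-1}=q_\nu^{\mp1}L^\pm_{-\nu}$ we get
\begin{subequations}
\begin{align}
 K_\nu&=(\alpha+s)\;U_\nu\;\vec\omega_\nu^{\,*}\cdot(\vec J_\nu+\vec J_{-\nu})\;U_\nu^{-1},\\
 K_{-\nu}&=(\alpha-s)\;U_\nu\;\vec\omega_\nu\cdot(\vec J_\nu+\vec J_{-\nu})\;U_\nu^{-1}.
\end{align}
\end{subequations}
The middle factors are the raising and lowering operators of the total angular momentum of the pair. Their common kernel is the invariant subspace $\Inv(W_\nu\otimes W_{-\nu})$, so that of $K_{\pm\nu}$ is its image under $U_\nu$. The pair enters the last condition in Eq.~\eqref{split} through $H_\nu-H_{-\nu}=\vec n\cdot(\vec J_\nu+\vec J_{-\nu})$. This operator commutes with $U_\nu$, hence it vanishes on that image.

Suppose next that $s=\alpha$. Then $K_\nu=2\alpha L^+_\nu$, whose kernel is spanned by the highest-weight vectors of $W_\nu$ along $\vec n$. On a product of such vectors, with weights $\ell_\nu$, the last condition in Eq.~\eqref{split} becomes the closure relation
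\begin{equation}
 \sum_{|\vec\nu|=\alpha}\ell_\nu\,\vec\nu=0 .
 \label{closure}
\end{equation}
Let $\mathcal Z\subset\bigotimes_{|\vec\nu|=\alpha}W_\nu$ be the span of the products that satisfy Eq.~\eqref{closure}, with $\mathcal Z=\mathbb C$ if no vector has length $\alpha$. We have proved that, \emph{for all valences, directions and spins, and for every $\alpha\geq0$,}
\begin{equation}
 \ker\vec C=\mathcal Z\otimes\bigotimes_{\substack{\{\vec\nu,-\vec\nu\}\\|\vec\nu|\neq\alpha}}q_\nu^{-H_{-\nu}}\,\Inv(W_\nu\otimes W_{-\nu}).
 \label{kernel}
\end{equation}
Different vertices act on different factors of $\mathcal H_{\mathbf j}$. On an arbitrary graph, the common kernel of the operators $\vec C^\alpha_v$ is therefore the sum over $\mathbf j$ of the tensor products of the spaces \eqref{kernel}.

For $\alpha=1$, the factor $\mathcal Z$ contains exactly the half-edges tangent to a fiducial direction. The others have $|\vec\nu|=\sqrt2$ or $\sqrt3$. They decouple from the fiducial ones and can be contracted only with half-edges that have the opposite vector.

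\section{Exact cubical spin-network states \label{sec:cubical}}
From now on, $\Gamma$ is cubical. All the vectors $\vec\nu_a$ have unit length, each $W_\nu$ is irreducible, and there is a single parameter
\begin{equation}
 q=\frac{\alpha-1}{\alpha+1}\in[-1,1).
\end{equation}
Let $j^\pm_I(v)$ be the spins of the half-edges at $v$ with $\vec\nu_a=\pm\vec u_I$, an absent edge counting as spin zero. For $\alpha\neq1$, by Schur's lemma, the space \eqref{kernel} is non-zero precisely when
\begin{equation}
 j^+_I(v)=j^-_I(v),\qquad I=1,2,3,
 \label{matching}
\end{equation}
and it is then one-dimensional. For $\alpha=1$, the same conclusion follows from Eq.~\eqref{closure}. In both cases, each pair of opposite half-edges is in the state
\begin{equation}
 \sum_{m=-j}^jq^{\,j-m}\;D^{(j)}(h_{\rm out})\,|j,m\rangle_I\,{}_I\langle j,m|\,D^{(j)}(h_{\rm in}),
 \label{pair}
\end{equation}
with $0^0=1$. Indeed, the invariant contraction is this sum without the weights, and both $H_\nu$ and $H_{-\nu}$ take the value $m$ on its $m$-th term.

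By Eq.~\eqref{matching}, the spin is constant along a chain of consecutive edges in the same direction. Since the graph is finite, a maximal chain either closes into a line or ends, and in the second case its spin is zero. The solutions are thus labelled by one spin $j_\gamma$ for each line $\gamma$. If $\gamma$ runs along $\xi_I$ through the edges $e_1,\dots,e_r$, we put $Q_\gamma=q^{\,j_\gamma-S_I}$. An orthogonal basis of the solution space is then
\begin{equation}
 \Psi^\alpha_{\mathbf j}=\prod_\gamma\tr\Big[Q_\gamma D^{(j_\gamma)}(h_{e_r})\cdots Q_\gamma D^{(j_\gamma)}(h_{e_1})\Big].
 \label{solutions}
\end{equation}
As a check, consider a single loop along $\xi_3$ with spin $1/2$, for which the solution is proportional to $\Psi=\tr[(\alpha+\sigma_3)h]$. Equation~\eqref{J} gives $G_1\Psi=-i\tr(\sigma_2h)$ and $X_1\Psi=\alpha\tr(\sigma_2h)$, which cancel in $\alpha G_1+iX_1$.

The labels of the solutions do not depend on $\alpha$, but their geometry does. By Eq.~\eqref{pair}, the flux $\hat E_I[\mathsf S_I]$ at a vertex of $\gamma$ takes the value $\kappa\beta m$ with probability proportional to $q^{2(j_\gamma-m)}$. For $\alpha=0$, Eq.~\eqref{solutions} describes the exact kernel of the diagonal operator alone. The distribution is then uniform, and the mean flux is zero. For $j_\gamma>0$, the flux is sharp only when $\alpha=1$, in which case $Q_\gamma$ is the projector on $|j_\gamma,j_\gamma\rangle_I$. Setting $z_\gamma=\prod_{e\subset\gamma}z_e$, we arrive at
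\begin{equation}
 \bigcap_v\ker\big(\vec G_v+i\vec X_v\big)=\mathcal K_\Gamma:=\overline{\operatorname{span}}\,\Big\{\prod_\gamma z_\gamma^{2j_\gamma}\;:\;j_\gamma=0,\tfrac12,1,\dots\Big\}.
 \label{selection}
\end{equation}
\emph{The reduced states obeying Eq.~\eqref{matching} solve the constraint exactly, at all spins, and every solution in $\mathcal H_\Gamma$ is a superposition of them.}

Classically, the diagonal constraint removes only the antisymmetric part of the triad, which is why the states \eqref{tilted} pass the large-spin test. The exact equation is stronger. The components of $\vec C^\alpha_v$ do not close under commutation, and the conditions \eqref{B} and \eqref{split} that they generate remove the symmetric off-diagonal part as well.

\section{Resolution of the divergence constraint \label{sec:divergence}}
We begin with the matrix elements of the real constraints. In the state \eqref{solutions}, the density matrix of a half-edge $a$ of $\gamma$ is diagonal in the eigenbasis of $\vec\nu_a\cdot\vec J_a$. Its weights are proportional to $q^{2(j_\gamma-m)}$. Therefore
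\begin{equation}
 \langle\vec J_a\rangle=\mu_\gamma\,\vec\nu_a,
\end{equation}
with the same number $\mu_\gamma$ for all the half-edges of the line. The means of $\vec G_v$ and $\vec N_a$ vanish because opposite vectors cancel, and that of $\vec X_v$ vanishes term by term. Distinct solutions \eqref{solutions} lie in distinct blocks, which the $\vec J_a$ preserve. Hence, for any two finite superpositions $\Phi,\Psi$ of these states with the same $\alpha$,
\begin{equation}
 \langle\Phi|\vec R^{(\lambda)}_v|\Psi\rangle=\langle\Phi|\vec G_v|\Psi\rangle=\langle\Phi|\vec X_v|\Psi\rangle=0,\qquad
 \langle\Phi|\hat E_i[\mathsf S_K]|\Psi\rangle=0\quad(i\neq K).
 \label{weak}
\end{equation}
These identities hold for all spins and all values of the coefficients $\lambda_a$.

We now let the divergence constraint replace the Gauss constraint. The operator \eqref{R} is made of fluxes transported to the far ends of the edges. Its natural partner is the diagonal constraint evaluated on the same fluxes,
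\begin{equation}
 \vec Y_v=\sum_{a\in v}\big(O(h_a)\vec J_a\big)\times\vec\nu_a=\sum_{a\in v}\vec J_{\bar a}\times\vec\nu_{\bar a}.
\end{equation}
The divergence and diagonal conditions commute in the continuum \cite{BMP}. Their versions on a graph do not, because the fluxes are non-commutative: $\sum_i[R_{v,i},Y_{v,i}]=-2i\sum_{a\in v}\vec\nu_{\bar a}\cdot\vec J_{\bar a}$. In view of this sign, the combination that corresponds to a positive trace of the flux, as in Eq.~\eqref{master}, is
\begin{equation}
 \vec Z^{\alpha}_v=\alpha\,\vec R_v-i\vec Y_v=-\sum_{a\in v}\big(\alpha\,\vec J_{\bar a}+i\,\vec J_{\bar a}\times\vec\nu_{\bar a}\big).
\end{equation}
Up to a sign, this is the operator \eqref{Cgeneral} for the set $\{\bar a:a\in v\}$. As $v$ varies, these sets partition the half-edges of $\Gamma$, so Eq.~\eqref{kernel} applies to each of them independently. Since $j_{\bar a}=j_a$, a block contains a solution, unique up to a factor, precisely when Eq.~\eqref{matching} holds. For $\alpha=1$, every half-edge has highest weight along its own vector, and we conclude that
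\begin{equation}
 \bigcap_v\ker\big(\vec R_v-i\vec Y_v\big)=\mathcal K_\Gamma .
 \label{selection2}
\end{equation}
\emph{The divergence and diagonal constraints alone select exactly the same reduced states as Eq.~\eqref{selection}.}

It remains to determine the weight. Suppose that a state is annihilated by all the $\vec C^\alpha_v$ and all the $\vec Z^{\alpha'}_v$, with $\alpha,\alpha'\geq0$. Suppose also that it has a non-zero component in a block where a line with $r\geq3$ edges carries spin $j>0$. This component solves both sets of equations.

Call $a_k$ the initial half of the edge $e_k$ of the line, with $k$ taken modulo $r$. As a solution of the first set, the component is a product of pair states in which $a_k$ is paired with $\bar a_{k-1}$. As a solution of the second, it is a product in which $a_k$ is paired with $\bar a_{k+1}$. The two partners are different because $r\geq3$. The density matrix of $\{a_k,\bar a_{k-1}\}$ is pure by the first description, and it is a tensor product by the second. Hence the density matrix of $a_k$ alone is pure. Its eigenvalues are proportional to $q^{2(j-m)}$ in the first description and to $q'^{\,2(j-m)}$ in the second, where $q'=(\alpha'-1)/(\alpha'+1)$. Purity requires $q=q'=0$, that is,
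\begin{equation}
 \alpha=\alpha'=1 .
 \label{weight}
\end{equation}
\emph{Unit weight is the only choice for which the Gauss, divergence and diagonal constraints admit a common solution on such a line.}

\section{The Bianchi I and IX models \label{sec:Bianchi}}
We apply these results to the homogeneous graphs $\Gamma=\gamma_1\cup\gamma_2\cup\gamma_3$ of Ref.~\cite{BMP}. For Bianchi I on $\mathbb T^3$, the three circles meet at one vertex, and each consists of $r=1$ edge. For Bianchi IX on $\mathbb S^3\simeq SU(2)$, the circles $\exp(t\tau_I)$ meet at the two poles $\pm1$, and each consists of $r=2$ edges. We write $z_I=z_{\gamma_I}$ and $k_I=2j_{\gamma_I}$.

Schur orthogonality gives $\|z_e^k\|^2=(k+1)^{-1}$. By Eqs.~\eqref{selection} and \eqref{selection2}, the solution space is
\begin{equation}
 \mathcal K_\Gamma=\Big\{\sum_{k\in\mathbb N_0^3}f_k\,z_1^{k_1}z_2^{k_2}z_3^{k_3}\;:\;\sum_k|f_k|^2\prod_I(k_I+1)^{-r}<\infty\Big\}.
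 \label{Bergman}
\end{equation}
Its elements are holomorphic functions on the polydisc $|z_I|<1$. For Bianchi I, it is the Bergman space of the polydisc with the normalized area measure. For Bianchi IX, the basis states are
\begin{equation}
 \prod_{I=1}^3{}_I\langle j_I,j_I|D^{(j_I)}(h_{e_I'})|j_I,j_I\rangle_I\;{}_I\langle j_I,j_I|D^{(j_I)}(h_{e_I})|j_I,j_I\rangle_I ,
 \label{IX}
\end{equation}
where $e_I$ and $e_I'$ are the two halves of $\gamma_I$.

Equation~\eqref{IX} settles the Gauss part of the Bianchi IX problem. No intertwiner is needed: the two halves of a circle carry the same spin, and the projector on the highest weight is inserted at both poles. The second projector cannot be omitted. A reduced state built from the holonomies of the complete circles, based at one pole, is gauge invariant at the other. There Eq.~\eqref{nogo} gives $\|\vec X_v\Psi\|^2=\frac83\sum_Ij_I(j_I+1)\,\|\Psi\|^2$, a violation of leading order.

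Let us compare $\mathcal K_\Gamma$ with LQC. Multiplication by $z_I$ preserves $\mathcal K_\Gamma$, and we denote its restriction by $\hat z_I$. For a single edge, this is the exact recoupling rule noted in Ref.~\cite{Makinen20}. The diagonal flux $\hat E_I[\mathsf S_I]$ also preserves the solutions, and it acts in the same way at either vertex. On the orthonormal basis $|k\rangle=\prod_I(k_I+1)^{r/2}z_I^{k_I}$ we have
\begin{equation}
 \hat E_I[\mathsf S_I]\,|k\rangle=\frac{\kappa\beta}{2}k_I\,|k\rangle,\qquad
 \hat z_I\,|k\rangle=\Big(\frac{k_I+1}{k_I+2}\Big)^{r/2}|k+\vec u_I\rangle .
 \label{action}
\end{equation}
In particular,
\begin{equation}
 \big[\hat E_I[\mathsf S_I],\hat z_K\big]=\frac{\kappa\beta}{2}\,\delta_{IK}\,\hat z_K,\qquad[\hat z_I,\hat z_K]=0,
\end{equation}
which are the relations obeyed by $\hat p_I$ and $e^{ic_K/2}$.

On a diagonal homogeneous connection, $z_I=e^{ic_I/2}$. Evaluation on such connections is therefore a bijection from the polynomial solutions onto the span of the LQC states \eqref{LQCbasis} with $k_I\geq0$. It carries $\hat E_I[\mathsf S_I]$ to $\hat p_I$ and $\hat z_I$ to $e^{ic_I/2}$, and only the norms of the basis vectors differ. The unitary map $|k\rangle\mapsto\phi_k$ does the same, with $\hat z_I$ replaced by the isometric factor of its polar decomposition. Reversing $\xi_I$ in the constraints replaces $z_I$ with $\bar z_I$, which has negative flux. The eight choices of orientation together give the whole sector \eqref{LQCbasis}.

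The full $SU(2)$ holonomy can be reduced exactly as well. Let $P$ be the projector on $\mathcal K_\Gamma$. In the eigenbasis of $\sigma_I$, each entry of $h_{\gamma_I}$ is a sum of products containing one entry of each $h_e$. Under $h_e\mapsto e^{t\tau_I}h_ee^{-t\tau_I}$ on a single edge, the Haar measure, the solutions and the diagonal entries of $h_e$ are invariant, while the off-diagonal entries acquire a phase $e^{\pm it}$. Products containing an off-diagonal entry thus have vanishing matrix elements in $\mathcal K_\Gamma$, and
\begin{equation}
 P\,h_{\gamma_I}P=\hat z_I\,\Pi^+_I+\hat z_I^\dagger\,\Pi^-_I .
\end{equation}
This is the operator form of Eq.~\eqref{LQCholonomy}. The weights in Eq.~\eqref{action} are the complete finite-spin correction to it.

Each solution also determines a non-zero gauge-invariant state. If $P_G$ denotes the average over gauge transformations, opposite half-edges contribute complex conjugate factors, and
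\begin{equation}
 \langle k|P_G|k\rangle=\prod_v\int_{SU(2)}dg\,\prod_I\big|\tr(\Pi^+_Ig)\big|^{2k_I}>0 .
\end{equation}
Since $P_G$ preserves the blocks, it is injective on $\mathcal K_\Gamma$. It maps $|k\rangle$ to a spin network with Livine--Speziale intertwiners \cite{LS,ACR}.

Finally, the structure constants played no role in Secs.~\ref{sec:vertex}--\ref{sec:divergence}. For any Bianchi type, a cubical graph supports non-constant solutions if and only if it contains a line. For instance, take Bianchi II on the quotient of the group of unipotent upper-triangular $3\times3$ matrices by its integer subgroup. The three elementary one-parameter subgroups project to circles that meet at a single point, so Eqs.~\eqref{Bergman} and \eqref{action} hold with $r=1$.

\section{Conclusion}
In this work, we have given an exact meaning to the statement that gauge fixing selects the states of Quantum-Reduced Loop Gravity. Imposed separately, the Gauss and diagonal constraints have no non-constant common solution on a cubical graph, while their large-spin version admits non-diagonal triads. Their complex combination avoids both problems, and Eq.~\eqref{kernel} gives its kernel on any graph.

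On cubical graphs and for unit weight, this kernel is spanned by the reduced states with spins conserved along the fiducial lines, Eq.~\eqref{selection}. The divergence constraint leads to the same space, Eq.~\eqref{selection2}, and its compatibility with the Gauss constraint fixes the weight, Eq.~\eqref{weight}. For Bianchi I and IX, the leading-order verification of Ref.~\cite{BMP} thus becomes a necessary and sufficient characterization, valid down to spin $1/2$. The three quantum numbers of LQC and their holonomy--flux relations follow from it.

These results are kinematical and refer to a graph with a given set of vertices. The constraint cannot also be imposed at interior points of an excited edge, as Eq.~\eqref{nogo} shows. On larger graphs, parallel lines keep independent spins, so homogeneity across the lines still comes from the choice of the graph. We have not shown that a Hamiltonian constraint preserves $\mathcal K_\Gamma$. Since this space is now the kernel of explicit operators, that question can be posed at finite spin.

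\end{document}
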